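\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,top=2.3cm,right=2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fp}{{\langle p-1\rangle}}

\begin{document}

\title[The fractional Hardy--Sobolev--Maz'ya constant]
{Optimal order and asymptotics of the fractional\\
Hardy--Sobolev--Maz'ya constant for half spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the fractional Hardy--Sobolev--Maz'ya
inequality for half spaces, up to factors that depend only on the dimension and
on an upper bound for $p$. The estimate covers all $0<s<1$, $p>1$ and admissible
$q>p$, and the inequality fails for $p=1$. We also find the exact asymptotics of
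the constant as $q\downarrow p$ and, for the critical exponent, as
$s\downarrow0$. The proofs use rearrangements with respect to the hyperbolic
volume.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is a two-sided estimate for the best constant
$\sigma=\sigma(n,p,q,s)$ in the \emph{fractional Hardy--Sobolev--Maz'ya
inequality}
\begin{equation}\label{e.hsm}
\cH[u]:=\iint_{\R^n_+\times\R^n_+}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dy\,dx
-\mathcal D\int_{\R^n_+}\frac{|u|^p}{x_n^{sp}}\,dx
\ge\sigma\biggl(\int_{\R^n_+}|u|^qx_n^{-bq}\,dx\biggr)^{p/q}
\end{equation}
for $u\in C_0^\infty(\R^n_+)$. Here $n\ge2$, $0<s<1$ and $1\le p<q<\infty$, and
$\mathcal D$ is the sharp Hardy constant from \cite{BD,FS2}, recalled in
\eqref{e.D}. We assume that $b=n(1/q-1/p)+s\ge0$, which is necessary for
$\sigma>0$. Such parameters are called \emph{admissible}; the case $sp\ge n$ is
included. Write
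\[
\gamma=\frac1p-s,\qquad h=(n-1)\Bigl(\frac1p-\frac1q\Bigr),\qquad
p'=\frac p{p-1},
\]
and, for $p>1$,
\begin{equation}\label{e.Psi}
\Psi=\begin{cases}
\bigl(h(\gamma+h)^{p-1}-h\gamma^{p-1}\bigr)^{1-\frac{ph}{1+sp}},& sp\le1,\\[1ex]
\displaystyle h^2(h+|\gamma|)^{p-2}
\Bigl(1+\int_1^{p'}\tau^{-h/|\gamma|}\,d\tau\Bigr)^{-1},& sp>1.
\end{cases}
\end{equation}
We prove in Theorem~\ref{t.main} that $\sigma=0$ if $p=1$, and that
\begin{equation}\label{e.main}
\sigma\asymp\frac{(b+1/q)^{p-1}}{1-s}\,\Psi
\end{equation}
for all admissible parameters with $1<p\le P$. The comparison constants depend
only on $n$ and $P$.

If $p$ stays away from $1$, then simply $\Psi\asymp h^2(h+|\gamma|)^{p-2}$. For
the critical exponent $q=np/(n-sp)$ this gives
\begin{equation}\label{e.crit}
\sigma\asymp\frac{s^2(n-sp)^{p-1}}{1-s}.
\end{equation}
For the same exponent and fixed $s$, the constant is of order
$(p-1)^{1-\frac{(n-1)s}{n(1+s)}}$ as $p\downarrow1$.

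When $q\downarrow p$ we obtain more than the order. Theorem~\ref{t.asymp} gives
the exact limit of $\sigma/h^2$ if $sp\neq1$, and that of $\sigma/h^p$ if $sp=1$.
It also gives the limit of $\sigma/s^2$ in \eqref{e.crit} as $s\downarrow0$. For
example, if $j_0$ is the first positive zero of the Bessel function $J_0$, then
\begin{equation}\label{e.example}
\lim_{s\downarrow0}\frac{\sigma(n,2,\frac{2n}{n-2s},s)}{s^2}
=28\,j_0^2\Bigl(1-\frac1n\Bigr)^2\frac{\pi^{n/2}}{\Gamma(n/2)}
\sum_{k=1}^\infty\frac1{k^3}.
\end{equation}

For the critical exponent and $sp>1$, the positivity of $\sigma$ is due to Sloane
\cite{Sl} when $p=2$ and to Dyda and Frank \cite{DF} when $p\ge2$. Dyda,
Lehrb\"ack and V\"ah\"akangas \cite{DLV} proved it for all admissible parameters
with $2\le p<n/s$, answering a question of Musina and Nazarov \cite{MN}. The range
$1<p<2$ was treated by Dyda and Kijaczko \cite{DK} and by Kijaczko and Sahu
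\cite{KS}, and extremals for $p=2$ were studied by Mallick \cite{Ma}. As far as we
know, the size of $\sigma$ has not been determined before. For the fractional
Sobolev inequality without the Hardy term, the corresponding problem was solved
by Bourgain, Brezis and Mironescu \cite{BBM} and by Maz'ya and Shaposhnikova
\cite{MS}, who obtained the constant $c(n,p)(n-sp)^{p-1}/(s(1-s))$. By
\eqref{e.crit}, subtracting the sharp Hardy term costs exactly a factor of order
$s^3$. We do not find the value of $\sigma$ for fixed parameters, and we do not
track its behaviour as $n\to\infty$ or $p\to\infty$.

We begin in Section~\ref{s.gsr} by writing the ground state representation of
Frank and Seiringer \cite{FS1,FS2} along half-lines, in the spirit of Loss and
Sloane \cite{LS}. We keep the exact remainder, since the known lower bounds for
it lose too much for our purposes. The motion along these half-lines multiplies
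the hyperbolic volume by a constant. In Section~\ref{s.lower} this leads to two
recursive inequalities for a rearrangement of $u$, and to the lower bound in
\eqref{e.main}. Section~\ref{s.main} contains the matching test functions, and
Section~\ref{s.asymp} the exact asymptotics. For an earlier use of hyperbolic
rearrangements in local inequalities of this type, see \cite{Ng}.

\subsection*{Notation}
Points of $\R^n_+$ are written as $x=(x',x_n)$ with $x'\in\R^d$, $d=n-1$. We put
$\kappa=ph=d(1-p/q)$. Admissibility gives $h\le ds/n<1$ and $\kappa\le dsp/n$, and
we have $|\gamma|<1$ and $b<1$. We write $y^{\langle a\rangle}=|y|^a\operatorname{sgn}y$
and $y_+=\max\{y,0\}$. A number $P\ge2$ with $p\le P$ is fixed. Unless stated
otherwise, the positive constants $c$, $C$ and those implied by $\asymp$ depend
only on $n$ and $P$. Since $\cH[|u|]\le\cH[u]$, mollification shows that $\sigma$
is also the best constant in \eqref{e.hsm} for the class $\mathcal L$ of
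non-negative Lipschitz functions with compact support in $\R^n_+$.

\section{A ground state representation along half-lines}\label{s.gsr}

In this section we rewrite $\cH[u]$ as the integral of a non-negative function.
Let $d\nu=x_n^{-1}dx$ and $d\mu=x_n^{-n}dx$. For $\zeta\in\R^d$, the maps
\[
T_{\zeta,t}x=\bigl(x'+(1-e^{-t})x_n\zeta,\ e^{-t}x_n\bigr),\qquad t\in\R,
\]
form a one-parameter group. They preserve $\nu$, and
$\mu(T_{\zeta,t}Z)=e^{dt}\mu(Z)$ for $Z\subset\R^n_+$. Put
\[
d\omega=(1+|\zeta|^2)^{-(n+sp)/2}d\zeta,\qquad
K(t)=2e^{-t}(1-e^{-t})^{-1-sp}.
\]
With this notation, the constant in \cite[Theorem~1.1]{FS2} is
\begin{equation}\label{e.D}
\mathcal D=A\int_0^\infty K(t)|e^{\gamma t}-1|^p\,dt,\qquad
A=\omega(\R^d)=\pi^{d/2}\frac{\Gamma(\frac{1+sp}2)}{\Gamma(\frac{n+sp}2)}\asymp1.
\end{equation}
To $u$ we associate $v=x_n^\gamma u$ and $U=x_n^{d/p}v$. Then $U^p\,d\mu=v^p\,d\nu$ and
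\[
\int_{\R^n_+}u^qx_n^{-bq}\,dx=\int U^q\,d\mu=\int v^qx_n^{qh}\,d\nu.
\]
We always abbreviate $\lambda=e^{\gamma t}$. For $\alpha,\beta\ge0$ and $t\in\R$ let
\begin{align*}
F_t(\alpha,\beta)&=|\lambda\beta-\alpha|^p-(\lambda-1)^\fp(\lambda\beta^p-\alpha^p),\\
\Omega(t)&=\iint F_t(v,v\circ T_{\zeta,t})\,d\nu\,d\omega(\zeta).
\end{align*}
For functions $f\ge0$ on $\R$ and $v\ge0$ on $\R^n_+$ we also define
\[
\cE[f]=\int_0^\infty\!K(t)\int_\R F_t(f(r),f(r+t))\,dr\,dt,\qquad
\cE_\zeta[v]=\int_0^\infty\!K(t)\int F_t(v,v\circ T_{\zeta,t})\,d\nu\,dt.
\]
Setting $v_{\zeta,z}(r)=v(z-e^{-r}\zeta,e^{-r})$, we have
$\cE_\zeta[v]=\int_{\R^d}\cE[v_{\zeta,z}]\,dz$.

\begin{lem}\label{l.rep}
If $u\in\mathcal L$, then
$\cH[u]=\int_0^\infty K(t)\Omega(t)\,dt=\int\cE_\zeta[v]\,d\omega(\zeta)$. Moreover,
$\Omega(-t)=\lambda^{-p}\Omega(t)$ and $\Omega(2t)\le(1+\lambda)^p\Omega(t)$.
\end{lem}

\begin{proof}
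As $\nu$ is invariant,
\begin{equation}\label{e.Omega}
\Omega(t)=\int\Bigl(\|\lambda v\circ T_{\zeta,t}-v\|_{L^p(\nu)}^p
-|\lambda-1|^p\|v\|_{L^p(\nu)}^p\Bigr)\,d\omega(\zeta).
\end{equation}
By symmetry, the double integral in \eqref{e.hsm} is twice the integral over
$y_n<x_n$. Substituting $y=T_{\zeta,t}x$ with $t>0$, we get
$2|x-y|^{-n-sp}dy=x_n^{-sp}K(t)\,d\omega\,dt$ and
$|u(y)-u(x)|^px_n^{-sp}=|\lambda v(y)-v(x)|^p/x_n$. Together with \eqref{e.D},
this proves the representation. The formula for $\Omega(-t)$ follows from
\eqref{e.Omega} and invariance. Finally, the triangle inequality gives
\[
\|\lambda^2v\circ T_{\zeta,2t}-v\|_{L^p(\nu)}
\le(1+\lambda)\|\lambda v\circ T_{\zeta,t}-v\|_{L^p(\nu)},
\]
while $|\lambda^2-1|=(1+\lambda)|\lambda-1|$.
\end{proof}

From now on $p>1$, except at the end of the proof of Theorem~\ref{t.main}. Define
\begin{align*}
\varphi_t(\xi)&=\lambda\bigl[(\lambda-e^{-\xi})^\fp-(\lambda-1)^\fp\bigr],
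\qquad\text{so that}\quad
\varphi_t'(\xi)=(p-1)\lambda e^{-\xi}|\lambda-e^{-\xi}|^{p-2},\\
G(y,z)&=|\gamma y+z|^p-|\gamma y|^p-p(\gamma y)^\fp z.
\end{align*}
For $y\ge0$ we have $0\le G(y,z)\le Cz^2(|\gamma|y+|z|)^{p-2}$. This follows from
Taylor's formula if $|z|\le|\gamma|y/2$, and from $G\le C|z|^p$ otherwise.

\begin{lem}\label{l.F}
Let $\alpha,\beta\ge0$ and $\xi\in\R$.
\begin{enumerate}
\item[(a)] We have
\[
F_t(\alpha,\beta)\ge\int_0^\xi(\beta^p-e^{p\tau}\alpha^p)\varphi_t'(\tau)\,d\tau
\ge\varphi_t(\xi)(\beta^p-e^{p\xi}\alpha^p).
\]
In particular $F_t\ge0$. If $\beta=e^\xi\alpha$, then the first inequality is an
equality, and $F_t(\alpha,\beta)\le\varphi_t(\xi)(\beta^p-\alpha^p)$.
\item[(b)] If $\lambda\ge1$, then $F_t(\alpha,\beta)\ge(\alpha-\lambda\beta)_+^p$.
\item[(c)] If $f\ge0$ is Lipschitz, $t>0$ and $\ell(t)=\int_0^te^{\gamma r}dr$, then
\[
\int_\R F_t(f(r),f(r+t))\,dr\le\ell(t)^p\int_\R G(f,f')\,dr.
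\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By continuity we may take $\alpha,\beta>0$. Since $e^{p\tau}\varphi_t'(\tau)$ is
the derivative of $(\lambda e^\tau-1)^\fp$, the integral equals
$F_t(\alpha,\beta)$ when $e^\xi=\beta/\alpha$. As $\varphi_t'\ge0$, this $\xi$
maximizes the integral. The other two bounds follow by replacing $e^{p\tau}$ with
$e^{p\xi}$ and with $1$.

(b) If $\alpha>\lambda\beta$, then $\alpha^p\ge\lambda\beta^p$. Otherwise use
$F_t\ge0$.

(c) H\"older's inequality gives
$|\lambda f(t)-f(0)|^p\le\ell(t)^{p-1}\int_0^te^{\gamma r}|\gamma f+f'|^p\,dr$. Also,
\[
(\lambda-1)^\fp\bigl(\lambda f(t)^p-f(0)^p\bigr)
=\ell(t)^{p-1}\int_0^te^{\gamma r}\bigl(|\gamma f|^p+p(\gamma f)^\fp f'\bigr)\,dr.
\]
Subtract, and integrate over all translates of $f$.
\end{proof}

The next observation produces the factor $1-s$ in \eqref{e.main}.

\begin{lem}\label{l.dyadic}
Assume that $w\ge0$ and $w(2t)\le2^pe^{Ct}w(t)$ for $0<t\le1$. Then, for
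$0<\tau\le1$,
\[
\tau^{-sp}\int_\tau^{2\tau}w(t)\,\frac{dt}t\le C(1-s)\int_0^2w(t)K(t)\,dt.
\]
\end{lem}

\begin{proof}
By iteration, $w(2^jt)\le C2^{jp}w(t)$ if $2^jt\le2$. Also $K(t)\ge ct^{-1-sp}$ on
$(0,2]$. Hence the integral of $wK$ over $(2^{-j}\tau,2^{1-j}\tau)$ is at least
$c2^{-jp(1-s)}$ times the left-hand side. Sum over $j\ge0$.
\end{proof}

\section{Rearrangement estimates for the Hardy deficit}\label{s.lower}

In this section we prove the lower bound in \eqref{e.main}.

\begin{thm}\label{t.lower}
For all admissible parameters with $1<p\le P$ we have
$(1-s)\sigma\ge c(b+1/q)^{p-1}\Psi$.
\end{thm}

Fix $u\in\mathcal L$ and put $X=(1-s)\cH[u]$. By Lemmas \ref{l.rep} and
\ref{l.dyadic},
\begin{equation}\label{e.X}
\int_1^2\Omega(t)\,dt\le CX.
\end{equation}
Let $U^*$ be the non-increasing rearrangement of $U$ with respect to $\mu$, and let
\[
M(r)=\int_0^{e^{dr}}U^*(\tau)^p\,d\tau
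=\sup\Bigl\{\int_Zv^p\,d\nu:\ \mu(Z)\le e^{dr}\Bigr\}.
\]
This function is bounded and non-decreasing.

For $t>0$ put $S_{\zeta,t}=T_{\zeta,\pm t}$, with the upper sign if $\gamma\ge0$ and
the lower sign if $\gamma<0$. Let $\varrho=n/p-s$. Lemmas \ref{l.rep} and
\ref{l.F}(b) give
\begin{equation}\label{e.onesided}
\iint\bigl(U-e^{\pm\varrho t}\,U\circ S_{\zeta,t}\bigr)_+^p\,d\mu\,d\omega
\le C\Omega(t),\qquad 0<t\le2.
\end{equation}
For fixed $x$, the map $(\zeta,t)\mapsto S_{\zeta,t}x$ is injective and pulls $\mu$
back to $|e^{\pm t}-1|^d\,d\zeta\,dt$. Hence, for $0<t_0\le1$ and $\tau>0$,
\begin{equation}\label{e.hit}
\bigl|\{(\zeta,t):\ t\ge t_0,\ U(S_{\zeta,t}x)>U^*(\tau)\}\bigr|\le(2/t_0)^d\,\tau.
\end{equation}
Finally, for $0<\xi\le1$ we write
\[
Q(\xi)=\xi\bigl[(\gamma+\xi)^\fp-\gamma^\fp\bigr]
=(p-1)\xi^2\int_0^1|\gamma+\tau\xi|^{p-2}\,d\tau.
\]

\begin{lem}\label{l.rec}
Let $0<\xi\le1$. Then
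\begin{align}
M(r_1)&\le Ce^{p\xi(r_1-r)}\bigl(M(r)+X/Q(\xi)\bigr)&&\text{if }r\le r_1,\label{e.grow}\\
M(r)&\le Ce^{d(r-r_1)}M(r_1)+Ce^{(1+sp)r_1}X&&\text{if }r_1\ge0,\label{e.jump}\\
M(r)&\le CX\bigl(1/Q(\xi)+e^{(1+sp)r}\bigr)&&\text{if }r\ge0\text{ and }p\xi\le d/2.\label{e.anchor}
\end{align}
\end{lem}

\begin{proof}
By \eqref{e.X}, there is $t\in[1,2]$ with $\Omega(t)\le CX$. The formula for
$\varphi_t'$ shows that $\xi\varphi_t(\xi t)\asymp Q(\xi)$. Let
$\mu(Z)\le e^{d(r+t)}$, so that $\mu(T_{\zeta,-t}Z)\le e^{dr}$. We integrate the
inequality of Lemma~\ref{l.F}(a) over $T_{\zeta,-t}Z$ and then over $\zeta$, and
obtain
\[
\Omega(t)\ge A\varphi_t(\xi t)\Bigl(\int_Zv^p\,d\nu-e^{p\xi t}M(r)\Bigr).
\]
Thus $M(r+t)\le e^{p\xi t}M(r)+C\xi X/Q(\xi)$. Iteration and the monotonicity of
$M$ give \eqref{e.grow}.

Next let $\tau=e^{dr_1}\ge1$ and fix $x$. By \eqref{e.hit}, the points
$(\zeta,t)\in[0,4e^{r_1}]^d\times[1,2]$ with $U(S_{\zeta,t}x)\le U^*(\tau)$ form a
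set of Lebesgue measure at least $\tau$. Its measure with respect to
$d\omega\,dt$ is therefore at least $ce^{-(1+sp)r_1}$. So \eqref{e.onesided} and
\eqref{e.X} yield
\[
\int(U-CU^*(\tau))_+^p\,d\mu\le Ce^{(1+sp)r_1}X.
\]
Since $U^*(\tau)^p\le M(r_1)/\tau$, this proves \eqref{e.jump}.

To get \eqref{e.anchor}, take $r_1=r+k$ in both inequalities. Then
\[
M(r)\le Ce^{-dk/2}\bigl(M(r)+X/Q(\xi)\bigr)+Ce^{(1+sp)(r+k)}X,
\]
and we choose $k=k(n,P)$ so that $Ce^{-dk/2}\le1/2$.
\end{proof}

\begin{lem}\label{l.large}
We have
\[
M(0)+\int_1^\infty U^*(\tau)^p\tau^{p/q-1}\,d\tau
=\kappa\int_0^\infty e^{-\kappa r}M(r)\,dr\le CX/\Psi.
\]
\end{lem}

\begin{proof}
The identity is an integration by parts.

\emph{The case $\gamma\ge0$.} Let $B=Q(h)$. Then $Q(h/2)\asymp B$, and $B\le1$
because $\gamma+h\le1$. Define $r_0\ge0$ by $e^{(1+sp)r_0}=1/B$. By
\eqref{e.anchor} and \eqref{e.grow} with $\xi=h/2$,
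\begin{equation}\label{e.after}
M(r)\le Ce^{\kappa(r-r_0)/2}X/B\qquad\text{for }r\ge r_0.
\end{equation}
Put $\delta=1-1/(2n)$ and note that $\kappa\le1-1/n$. Let
$M_*=\sup_{r\ge0}e^{\delta(r_0-r)}M(r)<\infty$. For $r\ge r_0$, the function under
the supremum is at most $CX/B$. For $0\le r\le r_0$, inequality \eqref{e.jump}
with $r_1=r+k$ bounds it by
\[
Ce^{-(d-\delta)k}M_*+Ce^{2k}X/B.
\]
Choosing $k$ large, we get $M_*\le CX/B$. We use this bound on $(0,r_0)$ and
\eqref{e.after} on $(r_0,\infty)$. The result is
\[
\kappa\int_0^\infty e^{-\kappa r}M(r)\,dr\le Ce^{-\kappa r_0}X/B=CX/\Psi.
\]

\emph{The case $\gamma=-g<0$.} Put $I=\int_1^{p'}\tau^{-h/g}\,d\tau$. We have
\[
Q(\xi)\ge c\xi^p\quad\text{if }\xi\ge g,\qquad
Q(\xi)\ge c(p-1)\xi^2g^{p-2}\quad\text{if }\xi\le g.
\]
Since $g<p-1$, these bounds imply $Q(1/(2p))\ge c$. Hence $M(0)\le CX$ by
\eqref{e.anchor}. If $h\ge2g$, then \eqref{e.grow} with $\xi=h/2$ gives
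$M(r)\le Ce^{\kappa r/2}X/h^p$ for $r\ge0$. This suffices, as $\Psi\le Ch^p$.

Let $h<2g$, and define $L$ by $e^{pgL}=p'$. We apply \eqref{e.grow} first with
$\xi=g$ starting from $0$, and then with $\xi=h/2$ starting from $L$:
\[
M(r)\le Ce^{pgr}g^{-p}X\quad(0\le r\le L),\qquad
M(r)\le Ce^{\kappa(r-L)/2}\,p'h^{-2}g^{2-p}X\quad(r\ge L).
\]
Consequently,
\[
\kappa\int_0^\infty e^{-\kappa r}M(r)\,dr
\le CX\bigl(hg^{-p-1}I+(p')^{1-h/g}h^{-2}g^{2-p}\bigr).
\]
Now $I\ge(p'-1)(p')^{-h/g}=(p')^{1-h/g}/p$. So the right-hand side is at most
$CXh^{-2}g^{2-p}I\le CX/\Psi$.
\end{proof}

It remains to control the large values of $U$. We use Maz'ya's truncation method;
compare the proofs of fractional Sobolev inequalities in \cite{KL,SV}.

\begin{lem}\label{l.small}
We have
\[
\|U\|_{L^q(\mu)}\le C(b+1/q)^{-1/p'}\bigl(X+M(0)\bigr)^{1/p}
+\Bigl(\int_1^\infty U^*(\tau)^p\tau^{p/q-1}\,d\tau\Bigr)^{1/p}.
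\]
\end{lem}

\begin{proof}
For $k\ge0$ let $\tau_k=2^{-n(k+1)}$ and $y_k=U^*(\tau_k)$, and define
\[
W_k=\min\{(U-y_k)_+,\,y_{k+1}-y_k\},\qquad
w_k(t)=\iint(W_k-W_k\circ S_{\zeta,t})_+^p\,d\mu\,d\omega.
\]
Minkowski's inequality gives $w_k(2t)\le(1+e^{dt/p})^pw_k(t)$. By \eqref{e.hit}, for
each $x$ we have $W_k(S_{\zeta,t}x)=0$ on at least half of
$[0,1]^d\times[2^{-k},2^{1-k}]$. Also $\mu(\{U\ge y_{k+1}\})\ge\tau_{k+1}$. Hence
$\int_{2^{-k}}^{2^{1-k}}w_k\,dt/t\ge c\tau_k(y_{k+1}-y_k)^p$, and
Lemma~\ref{l.dyadic} shows that
\[
a_k^p:=2^{k(sp-n)}(y_{k+1}-y_k)^p\le C(1-s)\int_0^2w_kK\,dt.
\]
The sum $\sum_k(W_k(x)-W_k(y))_+^p$ is at most $(U(x)-U(y))_+^p$, and it vanishes
unless $U(x)>y_0$. Moreover, for $0<t\le2$,
\[
(U-U\circ S_{\zeta,t})_+\le C\bigl(U-e^{\pm\varrho t}\,U\circ S_{\zeta,t}\bigr)_++CtU.
\]
Thus $\sum_kw_k(t)\le C\Omega(t)+Ct^pM(0)$ by \eqref{e.onesided}, and so
$\|a\|_{\ell^p}^p\le C(X+M(0))$.

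Let $N=\|(U-y_0)_+\|_{L^q(\mu)}$. If $b\ge1/q$, then
\[
N\le\sum_k\|W_k\|_{L^q(\mu)}\le\sum_k2^{-kb}a_k\le(2/b)^{1/p'}\|a\|_{\ell^p}.
\]
If $b<1/q$, then we use $N^q\le\sum_k\tau_k(y_{k+1}-y_0)^q$ and
\[
\tau_k^{1/q}(y_{k+1}-y_0)\le\sum_{j\le k}2^{-(k-j)/q}a_j.
\]
Young's convolution inequality gives
$N\le(2q)^{1/p'+1/q}\|a\|_{\ell^p}\le Cq^{1/p'}\|a\|_{\ell^p}$. In both cases
$N\le C(b+1/q)^{-1/p'}\|a\|_{\ell^p}$.

Finally, every non-increasing $f\ge0$ on $(0,\infty)$ satisfies
$\|f\|_q^p\le\frac pq\int_0^\infty f^p\tau^{p/q-1}d\tau$. Therefore
\[
\|\min\{U,y_0\}\|_{L^q(\mu)}^p\le y_0^p+\int_1^\infty U^*(\tau)^p\tau^{p/q-1}\,d\tau.
\]
Since $y_0^p\le2^nM(0)$ and $b+1/q\le2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Since $\Psi\le C$ and $b+1/q\le2$, Lemmas \ref{l.large} and \ref{l.small} give
$\|U\|_{L^q(\mu)}^p\le C(b+1/q)^{1-p}X/\Psi$.
\end{proof}

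\section{The order of the Hardy--Sobolev--Maz'ya constant}\label{s.main}

We now show that Theorem~\ref{t.lower} is optimal in every range of the
parameters.

\begin{thm}\label{t.main}
Let $n\ge2$, $0<s<1$ and $1\le p<q<\infty$ be such that $b\ge0$. If $p=1$, then
$\sigma=0$. If $1<p\le P$, then
\[
C^{-1}\,\frac{(b+1/q)^{p-1}}{1-s}\,\Psi\le\sigma\le C\,\frac{(b+1/q)^{p-1}}{1-s}\,\Psi,
\]
where $\Psi$ is given by \eqref{e.Psi} and $C=C(n,P)$.
\end{thm}

For the proof we need two lemmas on test functions. Let
$\Theta(x)=(1-|x'|-x_n)_+^2$. By a \emph{profile} we mean a bounded Lipschitz
function $f\ge0$ on $\R$ that vanishes on $(-\infty,0]$. Given a profile, we write
$E(\zeta)=\cE_\zeta[f(-\log x_n)\Theta]$.

\begin{lem}\label{l.test}
For every profile $f$ and every $R\ge1$,
\begin{equation}\label{e.test}
\sigma\Bigl(\int_0^\infty f(r)^qe^{-qhr}\|\Theta(\cdot,e^{-r})\|_q^q\,dr\Bigr)^{p/q}
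\le R^\kappa\int E(\zeta/R)\,d\omega(\zeta).
\end{equation}
\end{lem}

\begin{proof}
Let $v(x)=f(-\log x_n)\Theta(x'/R,x_n)$. Then $\cE_\zeta[v]=R^dE(\zeta/R)$, so
\eqref{e.test} is inequality \eqref{e.hsm} for $v$, in the form given by
Lemma~\ref{l.rep}. We only have to make the support compact. In this proof the
constants may depend on all the data.

Put $\psi_k(r)=\|v\|_\infty(2-|r|/k)_+$ and $v_k=\min\{v,\psi_k(-\log x_n)\}\in\mathcal L$.
Since $\int_0^\infty K\ell^p\,dt<\infty$, Lemma~\ref{l.F}(c) gives
$\cE[\psi_k]\le Ck^{1-\min\{p,2\}}\to0$. As $\partial_\alpha\partial_\beta F_t\le0$
and $F_t\ge0$, we have
\[
F_t(\min\{\alpha,\alpha_1\},\min\{\beta,\beta_1\})\le F_t(\alpha,\beta)+F_t(\alpha_1,\beta_1).
\]
The set of $z$ with $v_{\zeta,z}\not\equiv0$ has measure at most $C(1+|\zeta|)$. Hence
$\cE_\zeta[v_k]\le\cE_\zeta[v]+C(1+|\zeta|)\cE[\psi_k]$. Since $1+|\zeta|$ is
$\omega$-integrable, the claim follows from Fatou's lemma.
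\end{proof}

\begin{lem}\label{l.error}
Let $\varepsilon=1/(4P^2)$, and let $f$ be a profile with
$f+|f'|\le\eta e^{\varepsilon r}$. Then
\[
E(\zeta)\le\|\Theta(\cdot,0)\|_p^p\,\cE[f]+\frac{C\eta^p}{1-s}(1+|\zeta|)^{sp+1/2}.
\]
\end{lem}

\begin{proof}
Write $r=-\log x_n$, $y=T_{\zeta,t}x$, $w=(1+|\zeta|)\min\{t,1\}$ and
\[
\alpha=f(r)\Theta(x),\qquad\alpha_1=f(r)\Theta(y),\qquad\beta=f(r+t)\Theta(y).
\]
We have $F_t(\alpha_1,\beta)=\Theta(y)^pF_t(f(r),f(r+t))$, whose integral is bounded
by the first term in the claim. Next, $\alpha=\alpha_1$ unless $r>0$ and
$\min\{|x'|,|y'|\}<1$. In that case
$|\alpha-\alpha_1|\le C\eta e^{\varepsilon r}\min\{1,we^{-r}\}$, and every
$\tilde\alpha$ between $\alpha$ and $\alpha_1$ satisfies
\[
|\lambda\beta-\tilde\alpha|+|\lambda-1|\tilde\alpha
\le C\eta\,e^{\gamma_+t+\varepsilon(r+t)}\min\{1,w\}.
\]
Note that $(p-1)(\gamma_++\varepsilon)\le1-1/(2P)$ and $p\varepsilon\le1/4$. By the
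mean value theorem,
\[
|F_t(\alpha,\beta)-F_t(\alpha_1,\beta)|
\le C\eta^pe^{(1-\frac1{2P})t}\min\{1,w\}^{p-1}e^{r/4}\min\{1,we^{-r}\}.
\]
The $\nu$-integral of this difference is thus at most
$C\eta^pe^{(1-\frac1{2P})t}\min\{w^p,w^{1/4}\}$. We multiply by $K(t)$ and
integrate, splitting at $t=1/(1+|\zeta|)$ and $t=1$. This gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $p>1$. By Theorem~\ref{t.lower}, only the upper bound remains. In Steps 1--3
we prove that $(1-s)\sigma\le C\Psi$. We have $\|\Theta(\cdot,e^{-r})\|_q\ge c$ for
$r\ge1$, and $h^h\ge c$. So, by H\"older's inequality, the left-hand side of
\eqref{e.test} is at least
\begin{equation}\label{e.norm}
c\,\sigma\int_Yf(r)^pe^{-\kappa r}\,dr
\end{equation}
for every interval $Y\subset[1,\infty)$ of length at most $C/h^2$.

\emph{Step 1: $\gamma\ge0$.} Let $B=Q(h)$ and $f(r)=(1-e^{-hr})_+^2$. Then
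Lemma~\ref{l.error} applies with $\eta=Ch^2$, and for $Y=[1/h,2/h]$ the quantity
\eqref{e.norm} is at least $c\sigma/h$.

We claim that
\begin{equation}\label{e.monotone}
\cE[\psi^2]\le\frac{CB}{(1-s)h}
\end{equation}
for every profile $\psi\le1$ with $0\le\psi'\le Che^{-hr}$. Let $\alpha=\psi(r)^2$ and
$\beta=\psi(r+t)^2$. We may assume that $\beta>0$, so that $r>-t$. Then
\[
\theta:=1-\alpha/\beta\le Cht\,e^{-hr_+}\beta^{-1/2}.
\]
Put $t_1=\min\{t,1/\gamma\}\in[\min\{t,1\},t]$. For $0<\tau<1$ we have
$\lambda-1+\tau\theta\asymp\lambda(\gamma t_1+\tau\theta)$, and
$\gamma t_1+\tau\theta$ lies between $t_1(\gamma+\tau h)$ and
$(\theta/h)(\gamma+\tau h)$. Hence Lemma~\ref{l.F}(a) gives
\begin{align*}
F_t(\alpha,\beta)&\le p(p-1)\beta^p\theta^2\lambda\int_0^1(\lambda-1+\tau\theta)^{p-2}\,d\tau\\
&\le C\lambda^{p-1}B\beta^p\bigl(t_1^{p-2}(\theta/h)^2+(\theta/h)^p\bigr)
\le CB\,e^{(1-1/P)t}\,t^p(1+t)\,e^{-hr_+}.
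\end{align*}
Integration over $r>-t$, and then against $K(t)\,dt$, proves \eqref{e.monotone}.

Inequality \eqref{e.monotone} applies to $\psi=\sqrt f$. If $|\zeta|\le1$, it also
applies to
\[
\psi(r)=(1-e^{-hr})_+\bigl(1-|z-e^{-r}\zeta|-e^{-r}\bigr)_+,
\]
since the derivative of the second factor lies in $[0,2e^{-r}]$ and $h\le1-1/n$.
This function vanishes if $|z|\ge1$. Therefore $E(\zeta)\le CB/((1-s)h)$ for
$|\zeta|\le1$. For $|\zeta|>1$ we use Lemma~\ref{l.error}, and obtain
\[
\int E(\zeta/R)\,d\omega(\zeta)\le\frac C{1-s}\Bigl(\frac Bh+h^{2p}R^{-1-sp}\Bigr).
\]
With $R=B^{-1/(1+sp)}\ge1$, inequality \eqref{e.test} gives
$(1-s)\sigma\le CR^\kappa B=C\Psi$.

\emph{Step 2: $\gamma=-g<0$.} Now $\ell(t)\le t$. Taking $R=1$ and using Lemmas
\ref{l.F}(c), \ref{l.test} and \ref{l.error}, we get
\begin{equation}\label{e.neg}
(1-s)\sigma\int_Yf^pe^{-\kappa r}\,dr\le C\Bigl(\int_0^\infty G(f,f')\,dr+\eta^p\Bigr).
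\end{equation}
The profile from Step 1 satisfies $f'=2he^{-hr}\sqrt f$ and
$(g+h)e^{-hr}f\le gf+f'\le2(g+h)$ for $r>0$. Thus
$G(f,f')\le Ch^2(g+h)^{p-2}e^{-hr}$, and \eqref{e.neg} yields
$(1-s)\sigma\le Ch^2(g+h)^{p-2}$. Let $I=\int_1^{p'}\tau^{-h/g}d\tau$ as before. If
$h\ge2g$ or $p'\le e^4+2/\varepsilon$, then $I\le C$, and we are done.

\emph{Step 3: $\gamma=-g<0$, $h<2g$ and $p'>e^4+2/\varepsilon$.} Here $p<2$ and
$g<1/p'<\varepsilon/2$. Define $L$ by $e^{pgL}=p'$, so that $L\ge2/g$, and let
\[
f(r)=\begin{cases}\min\{1,gr\}e^{gr},&0\le r\le L,\\ e^{gL}w(r)^2,&r\ge L,\end{cases}
\qquad w(r)=1+\frac g2\min\Bigl\{r-L,\frac2h\Bigr\}.
\]
Put $W=\max w\asymp g/h$. Since $f+|f'|\le Cg(1+r)e^{gr}$, we may take $\eta=Cg$.
On $(0,1/g)$ we have $G(f,f')\le Cg^p$. For $r>1/g$ we have
$\theta:=f'/(gf)\in[0,1]$. The inequality
$(1-\theta)^p\le(2-p)(1-\theta)+(p-1)(1-\theta)^2$ then gives
\[
G(f,f')=(gf)^p\bigl((1-\theta)^p-1+p\theta\bigr)\le(p-1)(gf)^p\theta^2.
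\]
Here $\theta=1$ on $(1/g,L)$, $\theta=1/w$ on $(L,L+2/h)$, and $\theta=0$ afterwards.
As $(p-1)p'=p$, the right-hand side of \eqref{e.neg} is at most $Cg^{p-1}W^{2p-1}$.

The interval $Y=[1/g,L+2/h]$ has length at most $C/h^2$, because
$\log p'\le1/g\le2/h$. Moreover,
\[
\int_Yf^pe^{-\kappa r}\,dr
\ge\frac1{pg}\int_{e^p}^{p'}\tau^{-h/g}\,d\tau+\frac ch(p')^{1-h/g}W^{2p}
\ge\frac cg\,I\,W^{2p+1}.
\]
For the last inequality, use the second term and $I\le2(p')^{1-h/g}$ if
$h\le g/2$. Otherwise use the first term and $W\le3$. Since $I\ge1/2$, we conclude
that $(1-s)\sigma\le Cg^pW^{-2}/I\le C\Psi$.

\emph{Step 4: the factor $(b+1/q)^{p-1}$.} Put $N=(b+1/q)^{-1}$. If $N\le4P$, the
previous steps suffice. Otherwise $q\ge4p$ and $sp\ge n(1-p/q)\ge3/2$, so
$\Psi\ge c$. Also $|sp-n|\le C/N$. Let
\[
m(x)=\max\{e^{-N}/2,\,|x-e_n|\},\qquad u(x)=\bigl(-\log(2m(x))\bigr)_+,
\]
where $e_n=(0,\dots,0,1)$. Since $N\le q$, we have
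$(\int u^qx_n^{-bq}dx)^{p/q}\ge cN^p$. If $m(x)\le m(y)$, then
$|u(x)-u(y)|\le\log(1+|x-y|/m(x))$, and the left-hand side vanishes unless
$m(x)<1/2$. On this set $m^{n-sp}\le C$, and hence
\[
\cH[u]\le\frac C{1-s}\int_{\{m<1/2\}}m^{-sp}\,dx
\le\frac C{1-s}\int_{\{m<1/2\}}m^{-n}\,dx\le\frac{CN}{1-s}.
\]
Thus $(1-s)\sigma\le CN^{1-p}$, which completes the proof for $p>1$.

\emph{Step 5: $p=1$.} In this step the constants may depend on $s$. For $t>0$ we
have $F_t(\alpha,\beta)=2(\alpha-\lambda\beta)_+$, so Lemma~\ref{l.rep} reads
\begin{equation}\label{e.one}
\cH[u]=4\iint_{\{y_n<x_n\}}\frac{(u(x)-u(y))_+}{|x-y|^{n+s}}\,dy\,dx,\qquad u\in\mathcal L.
\end{equation}
Let $u=(1-|x'|/R-x_n)_+$ and $u_k=u\min\{1,(kx_n-1)_+\}\in\mathcal L$. Then $u-u_k$
tends to zero in $L^1(\R^n_+)$ and its gradient is bounded in $L^1(\R^n_+)$. Hence
its $W^{s,1}$-seminorm tends to zero, and we may use $u$ and the right-hand side
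of \eqref{e.one} to test \eqref{e.hsm}. If $y_n<x_n$ and $u(x)>u(y)$, then both
$x_n-y_n$ and $u(x)-u(y)$ are at most $\min\{1,|x'-y'|/R\}$. Therefore
\[
c\,\sigma R^{d/q}\le CR^d\int_{\R^d}\min\{1,|z|/R\}^2|z|^{-n-s}\,dz\le CR^{d-1-s}.
\]
Since $d-d/q=\kappa<s$, letting $R\to\infty$ gives $\sigma=0$.
\end{proof}

\begin{rem}
Multiply \eqref{e.hsm} by $1-s$ and let $s\uparrow1$. By the
Bourgain--Brezis--Mironescu formula, Theorem~\ref{t.lower} then gives the local
Hardy--Sobolev--Maz'ya inequality in $\R^n_+$ with the constant
$c(b+1/q)^{p-1}\Psi$, evaluated at $s=1$. This is a quantitative form of the
half space results in \cite{BFT} for $p\ge2$ and in \cite{BKS} for $1<p<2$.
\end{rem}

\section{Exact asymptotics near the Hardy exponent}\label{s.asymp}

As $q\downarrow p$, the constant $\sigma$ is governed by an eigenvalue problem on
the half-line. For $m>1$ let
\[
\Lambda_m=\inf\Bigl\{\int_0^\infty|V'|^m\,dr:\ V(0)=0,\ \int_0^\infty|V|^me^{-r}\,dr=1\Bigr\}.
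\]
The infimum is unchanged if we require $0\le V\in C_0^\infty(0,\infty)$. By the
bound $|V(r)|\le r^{1/m'}\|V'\|_m$ and the Arzel\`a--Ascoli theorem, it is attained
by a non-negative function. This minimizer satisfies
\begin{equation}\label{e.EL}
V'(r)^{m-1}=\Lambda_m\int_r^\infty V(\tau)^{m-1}e^{-\tau}\,d\tau>0.
\end{equation}
For $m=2$ it is a multiple of $J_0(j_0e^{-r/2})$, and $\Lambda_2=j_0^2/4$.

\begin{thm}\label{t.asymp}
Fix $n\ge2$ and $p>1$, and let $q\downarrow p$ through admissible parameters.
\begin{enumerate}
\item[(a)] If $s\to s_0\in[0,1)$ and $s_0p\ne1$, then
\[
\frac\sigma{h^2}\to p(p-1)\,j_0^2\,A\int_0^1
\frac{\tau^{-\gamma}|1-\tau^{-\gamma}|^{p-2}\log^2\tau}{(1-\tau)^{1+s_0p}}\,d\tau,
\]
where $\gamma$ and the constant $A$ from \eqref{e.D} are evaluated at $s_0$.
\item[(b)] If $s=1/p$, then
\[
\frac\sigma{h^p}\to2p^p\,\Lambda_p\,A\int_0^1\frac{|\log\tau|^p}{(1-\tau)^2}\,d\tau.
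\]
\end{enumerate}
\end{thm}

Part (a) allows $s$ to be fixed. It also allows $q=np/(n-sp)$ and $s_0=0$, in
which case $h=(1-1/n)s$. For $p=2$ the integral then equals $14\sum_kk^{-3}$, and
we obtain \eqref{e.example}.

\begin{proof}
We argue along a sequence of parameters, and constants may depend on $p$ and
$s_0$. In case (a), let $m=2$ and let $a_t=(p-1)\lambda|\lambda-1|^{p-2}$, evaluated
at $s_0$. In case (b), let $m=p$, $a_t=1$ and $s_0=1/p$. In both cases, for fixed
$t>0$,
\begin{equation}\label{e.phi}
\varphi_t'(\xi)=(1+o(1))\,a_t(m-1)|\xi|^{m-2}\qquad\text{as }\xi\to0,\ s\to s_0.
\end{equation}
After the substitution $\tau=e^{-t}$, the claim becomes
\[
\kappa^{-m}\sigma\to A\Lambda_m\mathcal K,\qquad
\mathcal K=(m/p)^{m-1}\int_0^\infty K(t)a_tt^m\,dt,
\]
where $A$ and $K$ are evaluated at $s_0$.

\emph{Upper bound.} Let $0\le\psi\in C_0^\infty(0,\infty)$, $f(r)=\psi(\kappa r)^2$ and
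$V=\psi^{2p/m}$. Lemma~\ref{l.error} applies with $\eta=O(e^{-c/\kappa})$. Since
$\kappa^{1-p/q}\to1$, inequality \eqref{e.test} with $R=1$ gives
\[
(1+o(1))\,\frac\sigma\kappa\int_0^\infty V^me^{-r}\,dr\le A\,\cE[f]+O(e^{-c/\kappa}).
\]
We claim that
\begin{equation}\label{e.limsup}
\limsup\kappa^{1-m}\cE[f]\le\mathcal K\int_0^\infty|V'|^m\,dr.
\end{equation}
In case (b) this is immediate from Lemma~\ref{l.F}(c). In case (a), $|\gamma|\ge c$,
and we have
\begin{equation}\label{e.dom}
F_t(\alpha,\beta)\le C_t\,e^{t/p'}(\alpha-\beta)^2\max\{\alpha,\beta\}^{p-2},
\end{equation}
where $C_t$ depends on $t$ only through $\min\{t,1\}$. Indeed,
$\max\{1,\lambda\}^{p-1}\le e^{t/p'}$. If
$|\log(\beta/\alpha)|\le|\gamma|\min\{t,1\}/2$, then \eqref{e.dom} follows from
Lemma~\ref{l.F}(a), because $\varphi_t'\le C_t\max\{1,\lambda\}^{p-1}$ in this range.
Otherwise it follows from the bound
$F_t\le C\max\{1,\lambda\}^{p-1}\max\{\alpha,\beta\}^p$, which is a consequence of the
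definition of $F_t$.

By \eqref{e.dom},
\[
\kappa^{-2}F_t\bigl(\psi(r)^2,\psi(r+\kappa t)^2\bigr)
\le CC_t\,e^{t/p'}t^2\max\{\psi(r),\psi(r+\kappa t)\}^{2p-2}.
\]
The left-hand side converges to $\frac2pa_tt^2V'(r)^2$. This follows from
Lemma~\ref{l.F}(a) and \eqref{e.phi} if $\psi(r)>0$, and from the displayed bound
if $\psi(r)=0$. The same bound justifies dominated convergence in $r$, and then in
$t\ge1$. For $t\le1$ we have $G(f,f')\le C\kappa^2$, so Lemma~\ref{l.F}(c) provides
the majorant $\kappa^{-1}\int F_t(f(r),f(r+t))\,dr\le Ct^p$. This proves
\eqref{e.limsup}.

Every $0\le V_0\in C_0^\infty(0,\infty)$ is a $C^1$-limit of functions $V$ of the
above form. To see this, take $\psi=\vartheta\,(V_0+\delta)^{m/(2p)}$, where $\vartheta$
is a cut-off function equal to one on the support of $V_0$, and let $\delta\to0$.
Hence $\limsup\kappa^{-m}\sigma\le A\Lambda_m\mathcal K$.

\emph{Lower bound.} Choose $u\in\mathcal L$ with $\|U\|_{L^q(\mu)}=1$ and
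$\cH[u]\le\sigma+\kappa^{m+1}$. Then $X=O(\kappa^m)$ by the upper bound. Fix $t>0$.
Inequality \eqref{e.anchor} with $\xi=1/(2p)$ gives $M(t)=O(\kappa^m)$. Let
\[
f(r)=d^{1/p}e^{dr/p}\,U^*(e^{dr}),\qquad\text{so that }f^p=M'.
\]
By Lemma~\ref{l.small},
\begin{equation}\label{e.mass}
\int_t^\infty f^pe^{-\kappa r}\,dr\ge1-o(1).
\end{equation}

Rearrangement does not increase $L^p$-distances \cite[Theorem~3.5]{LL}. This
applies to $\mu$, which the map $x\mapsto(x',x_n^{-d}/d)$ carries to Lebesgue
measure. Since $(U\circ T_{\zeta,t})^*(\tau)=U^*(e^{dt}\tau)$, we obtain
\[
\|\lambda v\circ T_{\zeta,t}-v\|_{L^p(\nu)}
=\|\lambda e^{dt/p}U\circ T_{\zeta,t}-U\|_{L^p(\mu)}
\ge\|\lambda f(\cdot+t)-f\|_{L^p(\R)}.
\]
Also $\|v\|_{L^p(\nu)}=\|f\|_{L^p(\R)}$. Hence \eqref{e.Omega} and $F_t\ge0$ give
\begin{equation}\label{e.rearr}
\Omega(t)\ge A\int_0^\infty F_t(f(r),f(r+t))\,dr.
\end{equation}

Let $V$ be the minimizer in \eqref{e.EL}, fix $\delta>0$, and put
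\[
y(r)=(1+\delta)^{1-m}\Bigl(\frac{V'(r+\delta)}{V(r+\delta)}\Bigr)^{m-1},\qquad r\ge0.
\]
This function is positive and solves
\[
-y'=(1+\delta)(m-1)y^{m'}+\Lambda^\delta e^{-r},\qquad
\Lambda^\delta=(1+\delta)^{1-m}e^{-\delta}\Lambda_m.
\]
In particular, $y$ and $-y'$ are decreasing. Let
$k(r)=(mt\kappa/p)^{m-1}y(\kappa r)$, which is uniformly small. Choose $\xi(r)>0$
with $\varphi_t(\xi(r))=a_tk(r)$. By \eqref{e.phi}, once $\kappa$ is small and $s$
is close to $s_0$,
\[
\int_0^{\xi(r)}(e^{p\tau}-1)\varphi_t'(\tau)\,d\tau\le(1+\delta)\,a_t\frac p{m'}k(r)^{m'}
\qquad\text{for all }r\ge0.
\]
Lemma~\ref{l.F}(a) therefore gives
\[
a_t^{-1}F_t(f(r),f(r+t))\ge k(r)\bigl(f(r+t)^p-f(r)^p\bigr)-(1+\delta)\frac p{m'}k(r)^{m'}f(r)^p.
\]
We integrate this over $r>0$. For $r>t$, the resulting coefficient of $f(r)^p$ is
\[
k(r-t)-k(r)-(1+\delta)\frac p{m'}k(r)^{m'}\ge(m/p)^{m-1}(t\kappa)^m\Lambda^\delta e^{-\kappa r};
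\]
here we used $k(r-t)-k(r)\ge-tk'(r)$ and the equation for $y$. The interval
$(0,t)$ contributes $O(\kappa^{m-1}M(t))=o(\kappa^m)$. By \eqref{e.mass} and
\eqref{e.rearr}, after letting $\delta\to0$,
\[
\liminf\kappa^{-m}\Omega(t)\ge A\Lambda_m(m/p)^{m-1}a_tt^m\qquad\text{for every }t>0.
\]
Lemma~\ref{l.rep} and Fatou's lemma now yield
$\liminf\kappa^{-m}\sigma\ge A\Lambda_m\mathcal K$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS}
A.~Banerjee, M.~Kijaczko, and V.~Sahu.
Hardy--Sobolev--Maz'ya inequalities for $1<p<2$.
arXiv:2610.22540, 2026.

\bibitem{BFT}
G.~Barbatis, S.~Filippas, and A.~Tertikas.
A unified approach to improved $L^p$ Hardy inequalities with best constants.
{\em Trans. Amer. Math. Soc.}, 356(6):2169--2196, 2004.

\bibitem{BD}
K.~Bogdan and B.~Dyda.
The best constant in a fractional Hardy inequality.
{\em Math. Nachr.}, 284(5-6):629--638, 2011.

\bibitem{BBM}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
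Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications.
{\em J. Anal. Math.}, 87:77--101, 2002.

\bibitem{DF}
B.~Dyda and R.~L. Frank.
Fractional Hardy--Sobolev--Maz'ya inequality for domains.
{\em Studia Math.}, 208(2):151--166, 2012.

\bibitem{DK}
B.~Dyda and M.~Kijaczko.
Sharp fractional Hardy inequalities with a remainder for $1<p<2$.
arXiv:2301.11263, 2023.

\bibitem{DLV}
B.~Dyda, J.~Lehrb\"ack, and A.~V. V\"ah\"akangas.
Fractional Hardy--Sobolev type inequalities for half spaces and John domains.
{\em Proc. Amer. Math. Soc.}, 146(8):3393--3402, 2018.

\bibitem{FS1}
R.~L. Frank and R.~Seiringer.
Non-linear ground state representations and sharp Hardy inequalities.
{\em J. Funct. Anal.}, 255(12):3407--3430, 2008.

\bibitem{FS2}
R.~L. Frank and R.~Seiringer.
Sharp fractional Hardy inequalities in half-spaces.
In {\em Around the research of Vladimir Maz'ya. I}, pages 161--167. Springer,
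New York, 2010.

\bibitem{KS}
M.~Kijaczko and V.~Sahu.
Weighted fractional Hardy--Sobolev and Hardy--Sobolev--Maz'ya inequalities with
singularities on flat submanifold.
arXiv:2503.19057, 2025.

\bibitem{KL}
V.~I. Kolyada and A.~K. Lerner.
On limiting embeddings of Besov spaces.
{\em Studia Math.}, 171(1):1--13, 2005.

\bibitem{LL}
E.~H. Lieb and M.~Loss.
{\em Analysis}. Second edition, American Mathematical Society, Providence, 2001.

\bibitem{LS}
M.~Loss and C.~Sloane.
Hardy inequalities for fractional integrals on general domains.
{\em J. Funct. Anal.}, 259(6):1369--1379, 2010.

\bibitem{Ma}
A.~Mallick.
Extremals for fractional order Hardy--Sobolev--Maz'ya inequality.
arXiv:1802.05496, 2018.

\bibitem{MS}
V.~Maz'ya and T.~Shaposhnikova.
On the Bourgain, Brezis, and Mironescu theorem concerning limiting embeddings of
fractional Sobolev spaces.
{\em J. Funct. Anal.}, 195(2):230--238, 2002.

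\bibitem{MN}
R.~Musina and A.~I. Nazarov.
Fractional Hardy--Sobolev inequalities on half spaces.
arXiv:1707.02710, 2017.

\bibitem{Ng}
V.~H. Nguyen.
The sharp Poincar\'e--Sobolev type inequalities in the hyperbolic spaces
$\mathbb H^n$.
arXiv:1802.08777, 2018.

\bibitem{SV}
O.~Savin and E.~Valdinoci.
Density estimates for a nonlocal variational model via the Sobolev inequality.
arXiv:1103.6205, 2011.

\bibitem{Sl}
C.~A. Sloane.
A fractional Hardy--Sobolev--Maz'ya inequality on the upper halfspace.
{\em Proc. Amer. Math. Soc.}, 139(11):4003--4016, 2011.

\end{thebibliography}

\end{document}
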